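\documentclass[12pt,a4paper,reqno,oneside]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sll}{\mathfrak{sl}_2}

\begin{document}
\title{Non-integrability of the multi-component Gurevich-Zybin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gurevich-Zybin system for one stream of dark matter is linearizable, is bi-Hamiltonian and has a Lax pair. Pavlov asked whether the system for $N$ streams is integrable in any of these senses. We prove that the answer is negative for every $N\geq 2$.

We classify the corresponding structures with no bound on their differential order. There are exactly $N+5$ independent symmetries, even if nonlocal ones are allowed, and exactly $N+4$ independent local conservation laws. Every finite-dimensional covering, in particular every matrix Lax pair of any size, reduces to the potentials of these conservation laws. Every rational pseudo-differential recursion operator is scalar, so the Hamiltonian structure is unique up to a factor.

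Consequently, no reciprocal, Miura type or B\"acklund transformation connects the system with one that has infinitely many conservation laws.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cold collisionless matter moves as a single stream only until the first caustic appears. Later several streams pass through each point and interact through their common gravitational field \cite{gz}. In one dimension their densities and velocities satisfy
\begin{equation*}
\rho_{k,t}+(\rho_ku_k)_x=0,\qquad u_{k,t}+u_ku_{k,x}+\Phi_x=0,\qquad \Phi_{xx}=\sum_{j=1}^N\rho_j .
\end{equation*}
Following \cite{pav}, we put $\rho_k=v_{k,x}$ and write the \textit{$N$-component Gurevich-Zybin system} in the evolutionary form
\begin{equation}
v_{k,t}+u_kv_{k,x}=0,\qquad u_{k,t}+u_ku_{k,x}+E=0,\qquad E=\sum_{j=1}^Nv_j . \label{gz}
\end{equation}

For $N=1$ this system was solved by the hodograph method in \cite{gz}. It has a second, nonlocal, Hamiltonian structure, found by Nutku (see \cite{pav}) and by Brunelli and Das \cite{das}. Pavlov \cite{pav} linearized it by a reciprocal transformation and identified it with a negative flow of the two-component Harry Dym hierarchy. He left open the integrability of (\ref{gz}) for general $N$, naming linearization, inverse scattering and a bi-Hamiltonian formulation as possible meanings.

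Later work went in other directions. Lax pairs and Hamiltonian pairs were constructed for equations $(\partial_t+u\partial_x)^nu=0$, in which all fields are carried by one velocity \cite{gppp,pp}. The Hamiltonian structure of multi-stream closures of the Vlasov equation was studied in \cite{ght,burby,oc}. To our knowledge, Pavlov's question has not been settled for any $N\geq2$. The \textbf{main result} of this paper is that \textit{the system (\ref{gz}) is integrable, in any of these three senses, only if $N=1$}.

Complete lists of local symmetries and conservation laws are known for some other fluid models \cite{obps,shev}. Here such a list would not suffice. The Gibbons-Tsarev system, which is also inhomogeneous and of hydrodynamic type, is integrable although it has only a few local symmetries (see \cite{os}). We therefore work with arbitrary pseudopotentials \cite{we}, that is, with coverings \cite{kv}. We use formal symmetries and formal diagonalization \cite{msy}, and the characteristic element of a zero-curvature representation \cite{marvan}. Another approach to zero-curvature representations of arbitrary order is developed in \cite{im}.

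In Section 2 the result is stated precisely. In Section 3 we linearize nonlocal functions. In Section 4 we find the obstruction to integrability, which comes from a Schr\"odinger equation along a particle path. In Section 5 it is used to reduce all symmetries and coverings to first order. Symmetries are classified in Section 6, conservation laws and Lax pairs in Section 7, and recursion operators and Hamiltonian structures in Section 8.

\section{Symmetries, conservation laws and coverings}

All functions are complex analytic and depend on finitely many variables. All statements are local, near a generic point, and domains are shrunk when necessary. Let $q=(q^a)=(v_1,u_1,\dots,v_N,u_N)^T$, and let $q^a_n$ be the $n$th $x$-derivative of $q^a$. Functions of $x,t,q^a_n$ are called \textit{local}.

A \textit{covering} of rank $m<\infty$ is a system
\begin{equation}
w_x=P_1(x,t,q^a_n,w),\qquad w_t=P_2(x,t,q^a_n,w),\qquad w=(w^1,\dots,w^m), \label{cov}
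\end{equation}
which is compatible by virtue of (\ref{gz}). Matrix Lax pairs are the coverings linear in $w$. The pair $(\Phi,\Phi_t)$ is another example. We denote by $K$ the field of meromorphic functions of $x,t,q^a_n,w$, and by $K_0$ the subfield of rational local functions. The total derivatives in $x$ and $t$ are $D$ and $D_t$, and
$$\nabla_k=D_t+u_kD .$$
A \textit{constant} of the covering is a function $c\in K$ with $Dc=D_tc=0$. Local constants are numbers.

A \textit{symmetry} is a solution $(\varphi_k,\psi_k)_{k=1}^N\in K^{2N}$ of the linearized system
\begin{equation}
\nabla_k\varphi_k+\rho_k\psi_k=0,\qquad \nabla_k\psi_k+u_{k,x}\psi_k+\sum_j\varphi_j=0 . \label{lin}
\end{equation}
We do not require that it extend to $w$. We write the operator of (\ref{lin}) as $D_t-L$, where $L=-\mathcal UD+L_0$. In $2\times2$ blocks, $\mathcal U=\diag(u_kI)$ and
$$L_0^{kk}=\begin{pmatrix}0&-\rho_k\\-1&-u_{k,x}\end{pmatrix},\qquad L_0^{kj}=\begin{pmatrix}0&0\\-1&0\end{pmatrix}\quad(j\ne k).$$
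A \textit{cosymmetry} is a row $\gamma$ with $D_t\gamma+D(\gamma\,\mathcal U)+\gamma L_0=0$. The substitution
\begin{equation}
\gamma_{v_k}=-\psi_k,\qquad \gamma_{u_k}=\varphi_k \label{noe}
\end{equation}
turns this equation into (\ref{lin}).

The two translations, the Galilean boost, two scalings and the shifts of the $v_k$ (compensated by an accelerated frame) give the $N+5$ parameter family of point symmetries
\begin{equation}
\begin{aligned}
\varphi_k&=\rho_kr_k-(2a_1+b_2)v_k+c_k,\\
\psi_k&=u_{k,x}r_k+(a_0+a_1t)E-(a_1+b_2)u_k-b_1-ct,\\
r_k&=(a_0+a_1t)u_k+b_0+b_1t+b_2x+\tfrac12ct^2,\qquad c=\textstyle\sum_jc_j .
\end{aligned}\label{sym}
\end{equation}
Let $h_1,\dots,h_{N+4}$ be the densities
\begin{equation}
\begin{gathered}
\mathcal P=\sum_k\rho_ku_k,\qquad \mathcal H=\frac12\Big(\sum_k\rho_ku_k^2-E^2\Big),\qquad t\mathcal P+E,\\
t\mathcal H-\sum_ku_k(x\rho_k+v_k),\qquad u_j+tE+\tfrac12t^2\mathcal P\quad(j=1,\dots,N).
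\end{gathered}\label{dens}
\end{equation}
They are conserved: $D_th_i=Dg_i$ with local $g_i$. Under (\ref{noe}) their variational derivatives form a basis of the subspace $a_1+b_2=0$ of (\ref{sym}). The system itself is $q_t=J_0\,\delta\mathcal H/\delta q$, where $J_0$ is block diagonal with blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

A matrix $R$ of pseudo-differential operators in $D$ is \textit{rational} if $QR$ is differential for some scalar differential operator $Q\neq0$. This class contains all weakly nonlocal operators and all ratios of differential operators. In particular it contains the second Hamiltonian operator of the case $N=1$.

\medskip
\textbf{Theorem}: \textit{Let $N\geq2$.}

(A) \textit{In any covering, every symmetry of (\ref{gz}) has the form (\ref{sym}), where $a_i,b_i,c_k$ are constants.}

(B) \textit{Modulo total derivatives, the densities (\ref{dens}) form a basis of all local conserved densities.}

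(C) \textit{Every covering is reduced by a change $w\to\tilde w(x,t,q^a_n,w)$ to the form}
\begin{equation}
w_x=\sum_{i=1}^{N+4}h_iC_i(w),\qquad w_t=\sum_{i=1}^{N+4}g_iC_i(w), \label{ab}
\end{equation}
\textit{where the $C_i$ are commuting vector fields. Every matrix Lax pair is gauge equivalent to such a pair with commuting constant matrices $C_i$.}

(D) \textit{In any covering, every rational solution of $R_t=[L,R]$ is a constant scalar. Every rational solution of $J_t=LJ+JL^*$ is a constant multiple of $J_0$.}
\medskip

The equations in (D) are those satisfied by recursion operators and by Hamiltonian operators of (\ref{gz}). From now on $N\geq2$.

\section{Linearization of nonlocal functions}

Put $\alpha_k=dv_k$ and $\beta_k=du_k$. Let $\hat M$ be the space of expressions $\ell\,dq$, where $\ell$ is a row of pseudo-differential operators over $K$. Let $M\subset\hat M$ consist of the \textit{local forms}, for which $\ell$ is differential. The operator $D$ acts on $\hat M$ by left multiplication, so every nonzero differential operator is invertible on $\hat M$. We put $D_t(\ell\,dq)=(\ell_t+\ell L)\,dq$.

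Denote by $\res\omega$ the row of coefficients of $D^{-1}$ in $\omega\in\hat M$. Writing $L=-D\circ\mathcal U+\mathcal U_x+L_0$, we find
\begin{equation}
\res(D_t\omega)+\res(D\omega)\,\mathcal U=D_t\gamma+D(\gamma\,\mathcal U)+\gamma L_0,\qquad\gamma=\res\omega . \label{res}
\end{equation}

Define $d:K\to\hat M$ by the chain rule and by
$$dx=dt=0,\qquad dq^a_n=D^ndq^a,\qquad dw=\Big(D-\frac{\partial P_1}{\partial w}\Big)^{-1}\sum_{a,n}\frac{\partial P_1}{\partial q^a_n}\,dq^a_n .$$
By construction $d$ commutes with $D$. It also commutes with $D_t$. Indeed, $e=D_td-dD_t$ obeys the chain rule, commutes with $D$ and vanishes on local functions. Hence $(D-\partial P_1/\partial w)\,e(w)=0$, and $e(w)=0$.

All forms $D^ndg$ lie in $M+\sum_iK\,dw^i$, which has finite dimension modulo $M$. This gives the following finiteness property.

\medskip
(F) \textit{For any $g_1,\dots,g_l\in K$ there is a scalar differential operator $Q\neq0$ such that all $Q\,dg_i$ are local forms.}
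\medskip

Define vector fields $\partial_{a,n}$, $n\in\mathbb Z$, by $dg=\sum(\partial_{a,n}g)D^ndq^a$. For $n\geq0$ they act on local functions as $\partial/\partial q^a_n$, and for large $n$ they are equal to $\partial/\partial q^a_n$. For $n<0$ they are \textit{vertical}, that is, they differentiate only $w$. The identity $dD=Dd$ gives
\begin{equation}
[\partial_{a,n},D]=\partial_{a,n-1}, \label{rec}
\end{equation}
which determines all these fields, starting from large $n$.

\section{Equations along a particle path}

Fix $k$ and put
$$\nabla=\nabla_k,\qquad \partial_z=\rho_k^{-1}D,\qquad \delta g=dg-g_z\alpha_k .$$
These are the two derivatives and the variation in the Lagrange variables $t$, $z=v_k$. They commute with each other, as follows from $\nabla\rho_k=-\rho_ku_{k,x}$ and $\nabla\alpha_k=-\rho_k\beta_k$. Conjugation by the matrix $\left(\begin{smallmatrix}-\rho_k&0\\-u_{k,x}&1\end{smallmatrix}\right)$ turns the diagonal block $D_t-L^{kk}$ into
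\begin{equation}
\nabla-A,\qquad A=\begin{pmatrix}0&1\\-W&0\end{pmatrix},\qquad W=\sum_{j\neq k}\rho_j . \label{schr}
\end{equation}
This is a Schr\"odinger equation whose potential is the density of the other streams. For matrices we write $\hat\nabla b=\nabla b-[A,b]$.

\medskip
\textbf{Proposition 1}: \textit{Let $f\in K$ and $\nabla f=0$. Then $df=f_z\alpha_k$. If, in addition,}
\begin{equation}
\hat\nabla b+fA_z=0\qquad\text{\textit{for some} } b\in\sll(K), \label{obs}
\end{equation}
\textit{then $f=0$ and $b=0$.}
\medskip

The idea is to show by means of differentials (cf. \cite{ax}) that the solutions of (\ref{schr}) and their $z$-derivatives are as independent as possible (cf. \cite{cs}).

Adjoin to $M$, as new basis elements, three entries of each of the traceless matrices $\sigma_0,\sigma_1,\dots$, with the rules
$$\partial_z\sigma_n=\sigma_{n+1},\qquad \nabla\sigma_n=\partial_z^n\big([A,\sigma_0]+\delta A\big).$$
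For $\sigma_0=\left(\begin{smallmatrix}\theta_1&\theta_2\\\theta_3&-\theta_1\end{smallmatrix}\right)$ this means
\begin{equation}
\nabla\theta_1=\theta_3+W\theta_2,\qquad\nabla\theta_2=-2\theta_1,\qquad\nabla\theta_3=-2W\theta_1-\delta W. \label{theta}
\end{equation}
Call the resulting space $\Omega$, and define $\hat\Omega\supset\hat M$ in the same way. The subspace $\Omega_n$ spanned by $M$ and the entries of $\sigma_0,\dots,\sigma_n$ is $\nabla$-stable.

An element is \textit{torsion} if it lies in a finite-dimensional $\nabla$-stable subspace. Torsion elements form a subspace $\Tor$, which is stable under $\nabla$ and, in $\hat\Omega$, under $\partial_z$. Note that (\ref{obs}) and $\nabla f=\delta f=0$ imply
\begin{equation}
\hat\nabla\,\Xi=0,\qquad \Xi=\delta b+[b,\sigma_0]+f\sigma_1, \label{xi}
\end{equation}
so that the entries of $\Xi$ are torsion. Indeed, $\hat\nabla$ sends the three terms of $\Xi$ to
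$$[\delta A,b]-f\delta A_z,\qquad [b,\delta A]-f[A_z,\sigma_0],\qquad f\delta A_z+f[A_z,\sigma_0].$$

\textbf{Lemma 1}: $\Tor\Omega=0$.

\textit{Proof. Step 1: a rank criterion} (the observability test of \cite{sm}). Let $F\subset\Omega_n$ be the span of finitely many basis elements. If an element of $F$ has coordinates $y$, its image under $\nabla$ has coordinates $\nabla y+\Pi y$ in $F$ and $\Gamma_0y$ outside $F$, with certain matrices $\Pi,\Gamma_0$. Put $\Gamma_{i+1}=\Gamma_i\Pi-\nabla\Gamma_i$. If $\Gamma_iy=0$, then $\Gamma_i(\nabla y+\Pi y)=\Gamma_{i+1}y$. Hence the largest $\nabla$-stable subspace of $F$ is $\bigcap_i\ker\Gamma_i$.

The entries of the $\Gamma_i$ are polynomials in $\rho_k^{-1}$, in the differences $u_j-u_k$ and in the $q^a_l$ with $l\geq1$. Therefore $\dim\Tor\Omega_n$ is the same over all differential fields containing $K_0$. Moreover, it can only increase when these quantities are evaluated on a particular solution of (\ref{gz}).

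\textit{Step 2: $\Tor\Omega_0=0$ and $\dim\Tor\Omega_1\leq1$.} Choose distinct real numbers $e_j$ with $e_k=0$. Choose numbers $\rho_k=1$ and $\rho_j<0$ for $j\neq k$, with $\sum\rho_j=0$. (Negative densities are harmless, since Step 1 is algebraic.) With $\varepsilon=\sum\rho_je_j$, the functions
$$u_j=e_j+\tfrac12\varepsilon t^2,\qquad v_j=\rho_j\big(x-e_jt-\tfrac16\varepsilon t^3\big)$$
solve (\ref{gz}). On this solution all matrices of Step 1 are constant, so we work over $\mathbb C$. Write $\kappa=D$, $\mu=\nabla$, $\eta_j=-\alpha_j/\rho_j$. Then $M$ is free over $\mathbb C[\kappa]$, and as a $\mathbb C[\kappa,\mu]$-module it is generated by the $\eta_j$ with the relations
\begin{equation}
(\mu+e_j\kappa)^2\eta_j=\sum_i\rho_i\eta_i . \label{disp}
\end{equation}
Also $W=-1$ and $\delta W=-\kappa\sum_{j\neq k}\rho_j\eta_j$.

For each number $\nu$ there is a value of $\kappa$ at which exactly one of the numbers $\nu+e_j\kappa$ vanishes. At this value the determinant of (\ref{disp}) with $\mu=\nu$ is not zero. So $\mu$ has no eigenvector in $M$, and $\Tor M=0$.

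By (\ref{theta}), the elements $\theta^{(0)}=\theta_3+\theta_2$ and $\theta^{(\pm2)}=\theta_3-\theta_2\pm2\theta_1$ satisfy $(\mu-\nu)\theta^{(\nu)}=-\delta W$. Thus $\mu$ is diagonalizable on $\Omega_n/M$, into which $\Tor\Omega_n$ embeds. Hence $\Tor\Omega_n$ is spanned by eigenvectors $g(\kappa)\theta^{(\nu)}+\omega$ with $\omega\in M$. These correspond to the polynomials $g$ of degree at most $n$ such that
\begin{equation}
g(\kappa)\,\delta W\in(\mu-\nu)M. \label{g}
\end{equation}

Let $\nu=\pm2$. The nonconstant rational function
$$1-\sum_j\frac{\rho_j}{(\nu+e_j\kappa)^{2}}=\frac34+\sum_{j\neq k}\frac{|\rho_j|}{(\nu+e_j\kappa)^{2}}$$
has no zero on the real line or at infinity. So it has a pair of distinct conjugate zeros. At each of them $\eta_j=(\nu+e_j\kappa)^{-2}$ solves (\ref{disp}) with $\mu=\nu$, and $\delta W=-3\kappa/4\neq0$. By (\ref{g}), $g$ vanishes at both zeros. Thus $g=0$ if $n\leq1$.

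Let $\nu=0$. Then $M/\mu M=\bigoplus_{j\neq k}(\mathbb C[\kappa]/\kappa^2)\,\eta_j$, and $\delta W\neq0$ in this quotient. So a nonzero constant $g$ does not satisfy (\ref{g}). This proves both claims on the particular solution, and by Step 1 in general.

\textit{Step 3: $\Omega_n/\Omega_{n-1}$ has no proper nonzero $\nabla$-stable subspace.} By Step 1 we may finish the proof over the algebraic closure of $K_0$, on which $\delta$ takes values in $M$. The quotient is dual to $(\sll,\hat\nabla)$. Suppose that the latter has a proper nonzero stable subspace. Passing if necessary to the orthogonal complement for the trace form, we get a stable line, spanned by a matrix $\lambda$. We may assume that $\lambda^2=0$ or $\lambda^2=1$, and in the second case $\hat\nabla\lambda=0$. Then $\nabla-A$ preserves $\ker\lambda$ or $\ker(\lambda-1)$, respectively.

A line preserved by $\nabla-A$ is spanned by $(1,y)^T$, where $\nabla y+y^2+W=0$. By (\ref{theta}), the nonzero element $\omega=\theta_3-2y\theta_1-y^2\theta_2-\delta y$ of $\Omega_0$ satisfies $\nabla\omega=-2y\omega$. This contradicts Step 2.

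\textit{Step 4: induction.} Suppose that $n\geq1$ is the least index with $\Tor\Omega_n\neq0$. By Step 3, $\Tor\Omega_n$ projects isomorphically onto $\Omega_n/\Omega_{n-1}$. It has dimension $3$, so $n\geq2$ by Step 2. It is spanned by the entries of a matrix
$$\tilde\sigma\equiv\sigma_n+B\sigma_{n-1}\pmod{\Omega_{n-2}},\qquad B\in\operatorname{End}\sll .$$
The entries of $\hat\nabla\tilde\sigma$ are torsion and lie in $\Omega_{n-1}$, so they vanish. The coefficient of $\sigma_{n-1}$ gives $\hat\nabla B+n\ad A_z=0$. Applying the $\sll$-equivariant projection $\operatorname{End}\sll\to\ad\sll$, we obtain a solution of (\ref{obs}) with $f=n$. By (\ref{xi}), $\Tor\Omega_1\neq0$, which is a contradiction. \hfill$\square$

\medskip
\textit{Proof of Proposition 1.} We have $\nabla\delta f=0$. By (F), $Q\,\delta f\in M$ for some $Q\neq0$. This element is torsion, so it is zero. Hence $\delta f=0$.

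Now assume (\ref{obs}). By (F), choose $Q=\partial_z^l+\dots$ such that $Q\,\delta b$ is local. The entries of $Q\,\Xi$ are torsion and lie in $\Omega$, so $Q\,\Xi=0$. Its only term containing $\sigma_{l+1}$ is $f\sigma_{l+1}$, so $f=0$. Then its only term containing $\sigma_l$ is $[b,\sigma_l]$, so $b=0$. \hfill$\square$

\medskip
\textbf{Remark 1}: For $N=1$ we have $W=0$, and (\ref{obs}) holds with $b=0$ and any $f(z)$. This is why a power of $\partial_z$ can serve as a recursion operator in \cite{pav}.

\section{Reduction to first order}

\textbf{Lemma 2}: \textit{Let $R$ be a matrix pseudo-differential operator over $K$, and let $H=R_t-[L,R]$.}

(i) \textit{If $H=0$ and $R\neq0$, then $R$ has order zero and $R=\diag(f_kI)+O(D^{-1})$, where $\nabla_kf_k=0$.}

(ii) \textit{If $H=-\diag(\psi_kI)D+O(D^0)$, then $R=\diag(r_kI)D+O(D^0)$, where $\nabla_k(\rho_kr_k)=-\rho_k\psi_k$.}

\textit{Proof.} Split $L=L^{\rm d}+L^{\rm o}$ into block diagonal and off-diagonal parts. There is an operator $\Theta=1+\Theta_1D^{-1}+\Theta_2D^{-2}$ such that
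$$(D_t-L)\Theta=\Theta(D_t-L^{\rm d})+O(D^{-2}).$$
Indeed, at order $0$ we need $[\mathcal U,\Theta_1]=L^{\rm o}$, and we take the off-diagonal solution $\Theta_1^{kj}=L_0^{kj}/(u_k-u_j)$. Then $L^{\rm o}\Theta_1=0$. So the terms of order $-1$ are off-diagonal and can be cancelled by $[\mathcal U,\Theta_2]$. We conjugate $R$ and $H$ by $\Theta$, which does not change their leading terms.

Let $n$ be the order of $R$; in case (ii) put $n=1$ if the order is smaller. The terms of order $n+1$ show that the coefficient of $D^n$ in $R$ commutes with $\mathcal U$, so it is block diagonal. In the frame (\ref{schr}), write the $k$th diagonal block of $R$ as $B_0\partial_z^n+B_1\partial_z^{n-1}+\dots$ Then
$$(\hat\nabla B_0)\,\partial_z^n+(\hat\nabla B_1+nB_0A_z)\,\partial_z^{n-1}=H^{kk}+O(\partial_z^{n-2}).$$
In all cases $\hat\nabla B_0$ is a scalar matrix. Proposition 1, applied to the traceless part of $B_0$, gives $B_0=fI$. In case (ii) with $n=1$ we get $\nabla f=-\rho_k\psi_k$ and $f=\rho_kr_k$, as required.

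In the other cases $\nabla f=0$, and $\hat\nabla B_1+nfA_z$ is a scalar matrix. Taking the traceless part and using Proposition 1, we get $nf=0$. Since $f\neq0$ for some $k$, this forces $n=0$. This proves (i) and excludes $n\geq2$ in (ii). \hfill$\square$

\subsection*{Symmetries}

Let $(\varphi,\psi)$ be a symmetry and write $d(\varphi,\psi)=R\,dq$. Applying $d$ to (\ref{lin}), we find that $R$ satisfies the hypothesis of (ii). Thus
\begin{equation}
d\varphi_k=r_kD\alpha_k+O(D^0),\qquad d\psi_k=r_kD\beta_k+O(D^0). \label{first}
\end{equation}
The function $f_k=\rho_kr_k-\varphi_k$ is annihilated by $\nabla_k$. By Proposition 1,
\begin{equation}
df_k=\rho_k^{-1}(Df_k)\,\alpha_k , \label{df}
\end{equation}
and then (\ref{first}) gives $dr_k=O(D^0)$. The system (\ref{lin}) takes the form
\begin{gather}
\varphi_k=\rho_kr_k-f_k,\qquad \psi_k=u_{k,x}r_k-\nabla_kr_k, \label{phi}\\
\nabla_k^2r_k+\sum_j\rho_j(r_k-r_j)+\sum_jf_j=0. \label{det}
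\end{gather}

\subsection*{Coverings}

The row of vertical fields $\chi_a=\partial_{a,-1}$ is the \textit{characteristic element} of the covering. Formula (\ref{res}) for $\omega=dg$ gives
$$[D_t,\chi]+[D,\chi\,\mathcal U]+\chi L_0=0 .$$
Enlarge the covering by a row $\pi$ with $\pi_x=-\pi\,\partial P_1/\partial w$ and $\pi_t=-\pi\,\partial P_2/\partial w$. A vertical field $Y$ defines the function $\langle\pi,Y\rangle$. On such functions $D$ and $D_t$ act by commutators, and by (\ref{rec}) so do the $\partial_{a,n}$. Thus $\langle\pi,\chi\rangle$ \textit{is a cosymmetry in the enlarged covering}.

Put $F^{ab}_{l,n}=[\partial_{a,l},\partial_{b,n}]$. By (\ref{noe}) and (\ref{first}), $F^{ab}_{l,-1}=0$ for $l\geq2$, and $F^{ab}_{1,-1}=0$ unless $\{q^a,q^b\}=\{u_k,v_k\}$ for some $k$. The Jacobi identity and (\ref{rec}) give
\begin{equation}
[F^{ab}_{l,n},D]=F^{ab}_{l-1,n}+F^{ab}_{l,n-1}. \label{jac}
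\end{equation}
For fixed $n$ we have $F^{ab}_{l,n}=0$ when $l$ is large. Induction upwards in $n$ and downwards in $l$ now yields
\begin{equation}
F^{ab}_{l,n}=0\quad(l,n\geq0,\ l+n\geq1),\qquad F^{ab}_{0,0}=-F^{ab}_{1,-1}. \label{F}
\end{equation}

Write $U_k=\partial_{u_k,0}$ and $V_k=\partial_{v_k,0}$. The fields $U_k$ and $\partial_{a,n}$, $n\geq1$, commute, and only finitely many of them act on $w$. By the Frobenius theorem we can choose new variables $w$ annihilated by all of them. These fields then become ordinary partial derivatives, and by (\ref{F}) the functions $V_kw$ depend only on $x,t,q,w$. Applying $D$ and $D_t$ to $dw=\sum(V_kw)\alpha_k+O(D^{-1})$, we see that the same is true of $Dw-\sum\rho_kV_kw$ and $D_tw+\sum u_k\rho_kV_kw$.

Thus there are fields $X=\partial_x+\dots$ and $T=\partial_t+\dots$ on the space of $(x,t,q,w)$, where the dots denote vertical terms, such that on functions of these variables
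\begin{equation}
\begin{aligned}
D&=X+\sum_k(\rho_kV_k+u_{k,x}U_k),\\
D_t&=T-E\sum_kU_k-\sum_ku_k(\rho_kV_k+u_{k,x}U_k).
\end{aligned}\label{DD}
\end{equation}
By (\ref{F}), $[U_j,V_k]=[V_j,V_k]=0$ for $j\neq k$. Introduce the vertical fields
$$S_j=[U_j,V_j],\qquad G_j=[U_j,X],\qquad Y_j=[V_j,X].$$
The terms linear in $u_{j,x}$ and $\rho_j$ in the identity $[D,D_t]w=0$ give
\begin{equation}
[U_j,T]=-u_jG_j,\qquad [V_j,T]=-u_jY_j-ES_j . \label{T}
\end{equation}
For $k\neq j$ we have $[U_k,S_j]=0$, $[U_k,G_j]=[U_j,G_k]$ and $[U_k,Y_j]=[V_j,G_k]$. So the commutators of $U_k$ with (\ref{T}) give $(u_k-u_j)[U_k,G_j]=0$ and $(u_k-u_j)[U_k,Y_j]=0$. Thus \textit{the fields $V_j,S_j,G_j,Y_j$ do not depend on $u_k$ for $k\neq j$}.

\section{Classification of symmetries}

We now solve (\ref{det}) in these coordinates. The functions $r_k$ and $f_k$ depend only on $x,t,q,w$. By (\ref{df}), $U_jf_k=0$ for all $j$, and $V_jf_k=0$ for $j\ne k$. Put $Z_k=T+u_kX-E\sum_iU_i$, so that (\ref{DD}) gives
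$$\nabla_k=Z_k+\sum_{j}(u_k-u_j)(\rho_jV_j+u_{j,x}U_j).$$
Let $j\neq k$. The coefficients of $u_{j,xx}$ and $\rho_{j,x}$ in (\ref{det}) give $U_jr_k=V_jr_k=0$, and hence $S_jr_k=0$. With $s_k=Z_kr_k$, the rest of (\ref{det}) is
\begin{equation}
U_js_k=0,\qquad (u_k-u_j)V_js_k=r_j-r_k,\qquad Z_ks_k=-\sum_if_i . \label{three}
\end{equation}
By (\ref{T}),
$$[U_j,Z_k]=(u_k-u_j)G_j,\qquad [V_j,Z_k]=(u_k-u_j)Y_j-\sum_iU_i .$$
So the first and third equations in (\ref{three}) give $G_jr_k=G_js_k=0$, and the second becomes
\begin{equation}
Y_jr_k=\frac{\partial}{\partial u_k}\,\frac{r_k-r_j}{u_k-u_j}. \label{Y}
\end{equation}

\subsection*{One rational function for all streams}

Regard all variables except $u_k$ and $u_j$ as parameters. The left side of (\ref{Y}) is a combination of the $m$ functions $\partial r_k/\partial w^i$ of $u_k$, with coefficients depending only on $u_j$. Choose a nonzero linear differential operator $\Lambda$ in $u_k$, independent of $u_j$, which annihilates these $m$ functions. Then
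$$r_j\cdot\Lambda\partial_{u_k}\Big(\frac1{u_k-u_j}\Big)=\Lambda\partial_{u_k}\Big(\frac{r_k}{u_k-u_j}\Big).$$
The factor of $r_j$ and the right side are rational in $u_j$. The former has a pole of order $\operatorname{ord}\Lambda+2$ at $u_j=u_k$, so it is not zero. Hence $r_j$ is rational in $u_j$. Comparing the highest poles, we see that its value at $u_j=u_k$ is $r_k$.

Thus $r_k=r(u_k)$ for all $k$, where $r(p)$ is a rational function of $p$ with coefficients depending on $x,t,v,w$. Put
$$Z=T+pX-E\partial_p ,$$
and let $r[p_0,\dots,p_l]$ denote divided differences. The fields $V_j,S_j,G_j,Y_j$ do not depend on $u_k$, so in the relations found above we may replace $u_k$ by a free variable $p$. For every $j$ this gives
\begin{equation}
V_jr=S_jr=G_jr=G_jZr=0,\qquad Y_jr=r[p,p,u_j]. \label{r}
\end{equation}
Since $[U_j,Z]=(p-u_j)G_j$, neither $Zr$ nor $Z^2r$ depends on $u_1,\dots,u_N$. So the last equation in (\ref{three}) holds identically in $p$:
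\begin{equation}
Z^2r=-\sum_if_i . \label{ZZ}
\end{equation}

\subsection*{Interaction of two streams}

Apply $V_1V_2$ to (\ref{ZZ}). The right side gives zero. To compute the left side, put
$$B_j=[V_j,Z]=(p-u_j)Y_j-ES_j-\partial_p,\qquad B_{12}=[V_1,B_2]=[V_2,B_1].$$
By (\ref{r}), $V_jZr=B_jr=-r[p,u_j]$. Therefore $S_jZr=-r[p,u_j,u_j]$ and
$$V_1V_2Z^2r=B_{12}Zr+B_1B_2r+B_2B_1r .$$
The field $B_{12}=(p-u_2)[V_1,Y_2]-S_2$ is affine in $p$. It equals $-S_2$ at $p=u_2$ and, by symmetry, $-S_1$ at $p=u_1$. Hence
\begin{align*}
B_{12}Zr&=\frac{(p-u_2)\,r[p,u_1,u_1]-(p-u_1)\,r[p,u_2,u_2]}{u_1-u_2}\\
&=r[p,u_1,u_2]+r[p,u_1,u_1]+r[p,u_2,u_2]\\
&\qquad-r[u_1,u_1,u_2]-r[u_1,u_2,u_2].
\end{align*}
Using (\ref{r}) again, we have
\begin{align*}
B_1B_2r&=r[p,p,u_2]-(p-u_1)\big(r[p,p,u_1,u_2]+r[p,u_1,u_2,u_2]\big)\\
&=r[p,u_1,u_2]-r[p,u_2,u_2]+r[u_1,u_2,u_2],
\end{align*}
and $B_2B_1r$ is obtained by exchanging $u_1$ and $u_2$. Adding the three expressions, we get
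$$0=V_1V_2Z^2r=3\,r[p,u_1,u_2].$$
Thus $r=\tau p+\xi$, where $\tau$ and $\xi$ do not depend on $p$.

Now $Y_jr=0$ as well. By (\ref{T}) and (\ref{r}), the functions $\tau,\xi$ and their derivatives along $X$ and $T$ are annihilated by all $U_j$ and $V_j$. On these functions $X$ and $T$ therefore act as total derivatives, which we denote by subscripts. The coefficients of the powers of $p$ in (\ref{ZZ}) give
\begin{gather*}
\tau_{xx}=0,\qquad 2\tau_{xt}+\xi_{xx}=0,\qquad \tau_{tt}+2\xi_{xt}=3E\tau_x,\\
\xi_{tt}+\sum_if_i=\lambda E,\qquad\text{where }\lambda=2\tau_t+\xi_x .
\end{gather*}
Apply $d$ to these equations. Since $D$ is invertible on $\hat M$, the first two give $d\tau=d\xi=0$. The third then gives $\tau_x=0$. By (\ref{df}), the fourth gives $\lambda=\rho_j^{-1}Df_j$ for every $j$.

Hence $\nabla_1\lambda=\nabla_2\lambda=0$, so $\lambda$ is a constant. The functions $c_j=\lambda v_j-f_j$ are annihilated by $D$ and $\nabla_j$, so they are constants too. From $\lambda_t=0$ and $\tau_{tt}+2\xi_{xt}=0$ we get $\tau_{tt}=\xi_{xt}=0$. Also $\xi_{xx}=0$ and $\xi_{tt}=\sum c_j=c$. Thus
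$$\tau=a_0+a_1t,\qquad\xi=b_0+b_1t+b_2x+\tfrac12ct^2,\qquad\lambda=2a_1+b_2,$$
and (\ref{phi}) becomes (\ref{sym}). \textit{Part} (A) \textit{of the Theorem is proved.}

\section{Conservation laws. Lax pairs and B\"acklund transformations}

The variational derivative of a local conserved density is a local cosymmetry. By (A) it is given by (\ref{noe}) and (\ref{sym}), with numerical coefficients. Its linearization is self-adjoint, so the expression
\begin{equation}
D\frac{\partial\gamma_{u_k}}{\partial\rho_k}-\frac{\partial\gamma_{u_k}}{\partial v_k}+\frac{\partial\gamma_{v_k}}{\partial u_k}=3(a_1+b_2) \label{helm}
\end{equation}
vanishes. Hence the density differs from a combination of (\ref{dens}) by a total derivative. \textit{Part} (B) \textit{is proved.}

Now take any covering and apply (A) to the cosymmetry $\langle\pi,\chi\rangle$. Let $\gamma^i=\delta h_i/\delta q$ for $1\leq i\leq N+4$, and let $\gamma^0$ be a local cosymmetry with $a_1+b_2\neq0$. Then $\langle\pi,\chi\rangle$ is a combination of the $\gamma^i$ whose coefficients are constants of the enlarged covering.

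The $\gamma^i$ are linearly independent over $\mathbb C$. By the Wronskian criterion, the coefficients are unique and are $K_0$-linear combinations of total derivatives of the $\langle\pi,\chi_a\rangle$. So they are linear in $\pi$, and
$$\chi=\sum_{i=0}^{N+4}\gamma^iC_i,\qquad [D,C_i]=[D_t,C_i]=0,$$
with vertical fields $C_i$. By (\ref{rec}), each $C_i$ commutes with all $\partial_{a,n}$, in particular with $\chi$. Uniqueness of the coefficients then gives $[C_i,C_j]=0$.

Formula (\ref{jac}) with $l=n=0$, together with (\ref{F}), gives
$$[D,[\partial_{v_k,1},\chi_{u_k}]]-[\partial_{v_k,0},\chi_{u_k}]+[\partial_{u_k,0},\chi_{v_k}]=0 .$$
Comparing with (\ref{helm}), we get $C_0=0$.

The fields $D'=D-\sum h_iC_i$ and $D_t'=D_t-\sum g_iC_i$ commute, so they define a new covering. Write $D^{-1}dh_i=\sum e^i_{a,n}D^ndq^a$. Then $De^i_{a,n}+e^i_{a,n-1}=\partial_{a,n}h_i$ and $e^i_{a,-1}=\gamma^i_a$. It follows that the fields
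$$\partial'_{a,n}=\partial_{a,n}-\sum_ie^i_{a,n}C_i$$
satisfy (\ref{rec}) for $D'$, and that the new characteristic element is zero.

By (\ref{rec}), all $\partial'_{a,n}$ with $n<0$ vanish. By (\ref{jac}), those with $n\geq0$ commute. Choose variables $w$ annihilated by all of them. The linearizations of $w$, $D'w$ and $D'_tw$ in the new covering are then zero, so $D'w$ and $D'_tw$ depend only on $x,t,w$. One more application of the Frobenius theorem gives $D'w=D'_tw=0$. The $C_i$ commute with $D'$ and $D'_t$, so their coefficients now depend only on $w$. This is (\ref{ab}).

If (\ref{cov}) is linear in $w$, then so are all the fields $\partial_{a,n}$ and $C_i$. The last two changes of variables can then be chosen linear in $w$, so they are gauge transformations. \textit{Part} (C) \textit{is proved.}

\medskip
\textbf{Remark 2}: If a Lax pair depends on a spectral parameter, (C) applies to each value of the parameter. In the gauge (\ref{ab}) the transition matrix is $\exp\sum_iC_i\int h_i\,dx$. It carries no information beyond the $N+4$ integrals of (\ref{dens}).
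\medskip

Let $\mathcal E$ be another system in two independent variables, whose only local constants are numbers. A \textit{B\"acklund transformation} between (\ref{gz}) and $\mathcal E$ is a covering of (\ref{gz}), of rank $m$, which is also a covering of $\mathcal E$, of rank $m'$. The independent variables may differ; we require only that the two pairs of total derivatives span the same distribution. Point, hodograph, reciprocal and Miura type transformations are special cases.

\medskip
\textbf{Corollary}: \textit{If such a transformation exists, then $\mathcal E$ has at most $N+4+m'-m$ independent local conservation laws.}

\textit{Proof.} Adjoin to $\mathcal E$ the potentials of $s$ independent conservation laws. The only constants of the resulting system $\mathcal E_s$ are numbers \cite[Theorem 1]{kras}. Adjoin the same potentials to the common covering. We get a covering of $\mathcal E_s$ of rank $m'$, which therefore has at most $m'$ functionally independent constants.

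It is also a covering of (\ref{gz}) of rank $m+s$. In the form (\ref{ab}), every common invariant of the commuting fields $C_i(w)$ is a constant. So there are at least $m+s-(N+4)$ independent constants. Hence $s\leq N+4+m'-m$. \hfill$\square$

\medskip
A linear system of Cauchy-Kovalevskaya type has a conservation law for each solution of its adjoint system. Thus \textit{no such transformation linearizes (\ref{gz})}. For the same reason none connects it with the two-component Harry Dym system or the Kaup-Boussinesq system.

\section{Recursion operators and Hamiltonian structures}

Let $R\neq0$ be a rational solution of $R_t=[L,R]$. By Lemma 2,
$$R=\diag(f_kI)+R_{-1}D^{-1}+\dots,\qquad\nabla_kf_k=0 .$$
For $j\ne k$, the terms of order zero in row $u_k$ and column $v_j$ of the equation give
\begin{equation}
f_k-f_j=(u_k-u_j)\,(R_{-1})_{u_kv_j}. \label{ff}
\end{equation}

We determine the form of $R_{-1}$ by passing to a covering, as in \cite{guthrie}. The column $\zeta=R\,dq$ satisfies $D_t\zeta=L\zeta$. Since $R$ is rational, the classes of the entries of $\zeta,D\zeta,D^2\zeta,\dots$ span a finite-dimensional subspace of $\hat M/M$. This subspace is stable under the commuting operators $D$ and $D_t$. Adjoin a fundamental matrix of the corresponding compatible linear system. In this larger covering the subspace has a basis represented by forms $\omega_i$ with $D\omega_i,D_t\omega_i\in M$.

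By (\ref{res}), the rows $\res\omega_i$ are cosymmetries. If we write $\zeta\equiv\sum_i\zeta^i\omega_i$ modulo $M$, then the columns $\zeta^i$ are symmetries, and $R_{-1}=\sum_i\zeta^i\res\omega_i$. By (A), the entries of $R_{-1}$ are polynomials in $x,t,q,q_x$ whose coefficients are constants.

So the right side of (\ref{ff}) is a polynomial in $u_k$, with coefficients annihilated by $\partial_{u_k,0}$, and it is divisible by $u_k-u_j$. By Proposition 1 the left side is annihilated by $\partial_{u_k,0}$. Hence both sides vanish, and all $f_k$ are equal to one function $f$. Since $\nabla_1f=\nabla_2f=0$, it is a constant. Then $R-f$ solves the same equation and is $O(D^{-1})$. By Lemma 2, $R=f$.

Finally, $J_0$ satisfies $LJ_0+J_0L^*=0$. If $J$ is a rational solution of $J_t=LJ+JL^*$, then $R=JJ_0^{-1}$ is a rational solution of $R_t=[L,R]$. \textit{Part} (D) \textit{is proved.} In particular, (\ref{gz}) has no second rational Hamiltonian structure, whether compatible with $J_0$ or not.

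\section{Open Problems}

Our proofs are in the analytic category and concern coverings of finite rank. The second restriction is essential. The Vlasov equation $f_t+pf_x-Ef_p=0$ for test particles defines a covering of infinite rank for every $N$, and we have not classified coverings of this kind.

The paper \cite{pav} also asks for all finite-component reductions of the moment chain
$$\partial_tA_n+\partial_xA_{n+1}+nA_{n-1}\partial_x^{-1}A_0=0 .$$
We have treated only the reductions $A_n=\sum_k\rho_ku_k^n$. It would be interesting to decide which of the other known ones, such as the water-bag reductions (see \cite{oc}), are integrable.

\section{Conclusion}

The linearization, the Lax pair and the second Hamiltonian structure of the Gurevich-Zybin system all disappear when a second stream is present. Along each particle path the density of the other streams becomes the potential of the Schr\"odinger equation (\ref{schr}), and this rules out structures of higher order. At first order, the identity $V_1V_2Z^2r=3r[p,u_1,u_2]$ leaves only the point symmetries (\ref{sym}) and the conservation laws (\ref{dens}).

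\end{document}
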